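\documentclass[11pt,oneside,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[totalwidth=14.5cm,totalheight=21.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\QF}{\mathcal{QF}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Convex cores with particles]{Quasi-Fuchsian manifolds with particles are determined by the boundary of their convex core}
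\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a quasi-Fuchsian manifold with particles, that is, with cone singularities of angles less than $\pi$ along infinite lines. Lecuire and Schlenker showed that the induced metrics, or the bending laminations, on the boundary of its convex core can be prescribed. We prove that the metrics determine $M$, and that so do the laminations when they are non-zero. This establishes Thurston's two uniqueness conjectures in the presence of particles.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The boundary of the convex core of a quasi-Fuchsian $3$-manifold carries two hyperbolic metrics and two measured bending laminations. Thurston conjectured that either pair can be prescribed and determines the manifold. Existence follows from work of Epstein and Marden and of Labourie for the metrics (\cite{EM}, \cite{Lab}), and is due to Bonahon and Otal for the laminations (\cite{BO}). Schlenker solved the analogous problem for smooth strictly convex boundaries (\cite{Sch}). Uniqueness for the convex core is recent. Dular and Schlenker proved it for the laminations in \cite{DS24} (see \cite{Dul} for geometrically finite manifolds) and for the metrics in \cite{DS26}. Prosanov, Schlenker and Smith treated laminations and smooth boundaries in anti-de Sitter geometry (\cite{PSS}).

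This paper deals with the same two questions for quasi-Fuchsian manifolds \emph{with particles}. Fix a closed surface $S$, a finite set $P\subset S$ and angles $\theta_p\in(0,\pi)$, $p\in P$. The manifolds in question are hyperbolic structures on $S\times\R$ with a cone singularity of angle $\theta_p$ along each line $\{p\}\times\R$. If every angle has the form $2\pi/k$, a finite cover is non-singular. For other angles the holonomy is in general not discrete and the developing map is not injective, so arguments that work on the limit set, as in \cite{Sch} and \cite{PSS}, are not available.

The study of these manifolds was begun by Moroianu and Schlenker (\cite{MS}). Lecuire and Schlenker (\cite{LS}) then proved both existence statements, and obtained uniqueness when the two laminations are weighted multicurves. We prove the remaining uniqueness statements. Let $\T$ be the Teichm\"uller space of hyperbolic metrics on $S$ with the given cone angles.

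\begin{teo}\label{thm:metric}
For all $m_+,m_-\in\T$ there is exactly one quasi-Fuchsian manifold with particles whose convex core has boundary metrics $m_+$ and $m_-$.
\end{teo}

\begin{teo}\label{thm:bending}
Let $\lambda_+,\lambda_-$ be measured laminations that fill $S\setminus P$ and have no closed leaf of weight at least $\pi$. There is exactly one quasi-Fuchsian manifold with particles whose convex core has bending laminations $\lambda_+$ and $\lambda_-$.
\end{teo}

Each end of such a manifold $M$ is foliated by surfaces of constant curvature $K\in(-1,0)$, called $K$-surfaces (\cite{CS}). Let $h^\pm_K(M)\in\T$ be their induced metrics, rescaled to curvature $-1$, and put $h^\pm_{-1}=m_\pm$. Theorem \ref{thm:metric} is a special case of the following result, in which $\QF$ denotes the deformation space.

\begin{teo}\label{thm:K}
For every $\mathbf K=(K_+,K_-)\in[-1,0)^2$ the map
\[
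\Phi_{\mathbf K}=(h^+_{K_+},h^-_{K_-}):\QF\to\T\times\T
\]
is a homeomorphism. It is a diffeomorphism if $K_\pm>-1$.
\end{teo}

The proof starts from an observation of Chen and Tamburelli (\cite{CT}): in a spacetime with particles, a $K$-surface lies at constant distance from a surface of constant mean curvature. We apply it in the de Sitter spacetime dual to an end of $M$. It replaces a Monge--Amp\`ere equation on a cone by a semilinear equation on a Riemann surface with marked points. From this equation we read off that $K$-surfaces depend smoothly on $M$, and that their variations are bounded at the particles.

These variations serve as boundary data for a Bochner formula in the spirit of Hodgson and Kerckhoff (\cite{HK}). With a suitable Robin condition, convexity gives the boundary terms a favourable sign, and the particles contribute nothing. The resulting estimate is uniform as $K\to-1$. Integrating it along paths gives Theorem \ref{thm:K}, with no need to differentiate the convex core. For Theorem \ref{thm:bending} we combine the same estimate with Bonahon's observation that multiplication by $i$ exchanges the roles of metric and bending (\cite{Bon}). Dular and Schlenker \cite{DS26} also pass from smooth convex domains to the core by means of interior estimates. We claim no novelty for that general plan, nor for the estimate in the absence of particles.

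\subsection*{Outline of the paper}
Sections \ref{sec:surf} and \ref{sec:qf} collect the known results that we use. Section \ref{sec:K} studies deformations of $K$-surfaces, and Section \ref{sec:est} contains the interior estimate. Theorem \ref{thm:K} is proved in Section \ref{sec:metric} and Theorem \ref{thm:bending} in Section \ref{sec:bend}.

\section{Hyperbolic surfaces with cone singularities}\label{sec:surf}

This section fixes the notation for cone surfaces and their infinitesimal deformations.

\subsection{Teichm\"uller space}
Throughout, $S$ is oriented, $P\neq\emptyset$ and $N=3\,\mathrm{genus}(S)-3+|P|\geq1$. A \emph{curve} is an essential, non-peripheral simple closed curve in $S\setminus P$. We use the following consequences of $\theta_p<\pi$ (\cite{DP}, \cite{BS}, \cite{Pan}).

Curves and measured laminations have unique geodesic representatives, and complete simple geodesics avoid discs of fixed radius around the cone points. Fenchel--Nielsen coordinates identify $\T$ with $\R^{2N}$. The length functions $\ell_c$ of curves define the topology of $\T$ and provide local coordinates near each point. A subset of $\T$ on which each $\ell_c$ is bounded is relatively compact. The space $\ML$ of measured laminations is homeomorphic to $\R^{2N}$, and weighted multicurves are dense in it.

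\subsection{Killing fields and the tangent space}
Let $\Sigma$ be a cone surface of constant curvature $K<0$, homothetic to $h\in\T$. Let $D$ be its Levi-Civita connection, $J$ its complex structure, and $r$ the distance to the cone points. Bundles and forms are always considered on the regular part. Local Killing fields form the bundle $\kk=\R\oplus T\Sigma$, with flat connection
\[
d_0(\rho,W)=\big(d\rho+K\la J\,\cdot\,,W\ra,\ DW-\rho J\big)
\]
and parallel bilinear form $\la W,W'\ra+\rho\rho'/K$.

A variation $T$ of the orthonormal coframe and the corresponding variation $\delta\omega$ of the connection form make up a closed $\kk$-valued form $(\delta\omega,T)$, whose class is the derivative of the holonomy. This identifies $T_h\T$ with the space of classes in $H^1(\Sigma\setminus P,\kk)$ that vanish near $P$. Each such class has a unique representative $(0,T)$ in which $T$ is the symmetric, traceless Codazzi operator defined by a quadratic differential with at most simple poles. This operator is bounded (\cite[Section 1.2]{CT}), and we call it the \emph{traceless representative}.

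A primitive $(\rho,W)$ of a bounded exact form is bounded, and $DW$ is bounded too. Since the holonomy of $D$ around a cone point is a non-trivial rotation, it follows that $W=O(r)$. In particular, the cone points do not contribute to Stokes' formula for bounded forms and their primitives. The Goldman form $\int\la\eta\wedge\eta'\ra$ on $T_h\T$ is non-degenerate, as one sees by pairing $T$ with $JT$.

The twist vector field $e_c$ along a curve $c$ is represented by
\[
\eta_c=X_c\,d\chi_c .
\]
Here $X_c$ is the parallel section that generates translation along $c$ in a collar, and $\chi_c$ goes from $0$ to $1$ across the collar. Twists are dual to differentials of lengths (\cite{Gol}). Hence, near any point of $\T$, the twists along suitable curves $c_1,\dots,c_{2N}$ form a frame.

\section{Quasi-Fuchsian manifolds with particles}\label{sec:qf}

We now recall the structure of these manifolds and record two elementary estimates.

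\subsection{The deformation space}
A \emph{quasi-Fuchsian manifold with particles} is a complete hyperbolic cone metric on $S\times\R$, with angle $\theta_p$ along $\{p\}\times\R$, that contains a non-empty compact convex subset. The space of isotopy classes is $\QF$. Let $\X$ be the variety of characters of $\pi_1(S\setminus P)$ in $PSL_2(\C)$ that send the loop around each $p$ to a rotation of angle $\theta_p$.

\begin{teo}[\cite{MS}, \cite{LS}]\label{thm:LS}
The following statements hold.
\begin{enumerate}
\item The conformal structures at infinity give a homeomorphism $\QF\to\T\times\T$, which sends the Fuchsian manifolds onto the diagonal. The holonomies are irreducible, and the holonomy map is a local homeomorphism from $\QF$ to the smooth part of $\X$.
\item Each $M\in\QF$ has a convex core $C(M)$. Its boundary components $\partial_\pm C(M)$ are orthogonal to the particles, have induced metrics $m_\pm\in\T$, and are bent along laminations $\lambda_\pm\in\ML$. If $M$ is not Fuchsian, then $C(M)$ is homeomorphic to $S\times[-1,1]$, and $\lambda_\pm$ satisfy the conditions of Theorem \ref{thm:bending}.
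\item The map $(m_+,m_-):\QF\to\T\times\T$ is proper.
\item Every pair $(\lambda_+,\lambda_-)$ as in Theorem \ref{thm:bending} is realized. If both are weighted multicurves, the realization is unique.
\end{enumerate}
\end{teo}

We give $\QF$ the complex structure induced from $\X$, and we fix a Hermitian metric $|\cdot|$ on it.

\subsection{Ends and $K$-surfaces}
For a surface with outward unit normal $n$ we write $B=\nabla n$ and $J=n\times{}$. Thus $B\geq0$ on a convex boundary.

\begin{teo}[\cite{CS}]\label{thm:CS}
Each end of $M$ is obtained by bending $m_\pm$ along $\lambda_\pm$, and these data depend continuously on $M$. For every $K\in(-1,0)$ the end contains a unique closed convex surface $\Sigma_K$ of curvature $K$ orthogonal to the particles. It is smooth away from the particles and umbilical on them. These surfaces foliate the end, and they tend to $\partial_\pm C(M)$ as $K\to-1$. The dual surfaces are the constant curvature leaves of a de Sitter spacetime with particles.
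\end{teo}

\begin{lemma}\label{lm:comp}
Fix $K_0\in(-1,0)$, and let $K\leq K_0$.
\begin{enumerate}
\item For each compact $\mathcal K\subset\T\times\T$, the sets $\Phi_{\mathbf K}^{-1}(\mathcal K)$ with $-1\leq K_\pm\leq K_0$ lie in one compact subset of $\QF$.
\item For fixed $M$, we have $h_K^\pm(M)\to m_\pm(M)$ as $K\to-1$.
\item On compact subsets of $\QF$, the integral $\int_{\Sigma_K}\tr B$ is bounded independently of $K$.
\end{enumerate}
\end{lemma}
\begin{proof}
The normal flow of a convex surface orthogonal to the particles foliates its exterior. The associated projection is $1$-Lipschitz and preserves the complement of the particles. Projecting $\Sigma_K$ to the core gives
\[
\ell_c(m_\pm)\leq|K|^{-1/2}\ell_c(h_K^\pm)
\]
for every curve $c$. Together with Theorem \ref{thm:LS}(3), this proves (1).

For $K$ close to $-1$, the surface $\Sigma_K$ lies within distance $\epsilon$ of the core. Projecting the $\epsilon$-equidistant surface onto it gives
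\[
|K|^{-1/2}\ell_c(h_K^\pm)\leq\cosh(\epsilon)\,\ell_c(m_\pm)+\sinh(\epsilon)\,i(\lambda_\pm,c),
\]
and (2) follows.

The surface at distance $1$ outside $\Sigma_K$ has area at least $\int\tr B$. It is the projection of the surface at distance $1$ outside $\Sigma_{K_0}$, whose area is continuous in $M$. This proves (3).
\end{proof}

\subsection{Infinitesimal deformations}
Local Killing fields of $M$ form the bundle $\g=TM\otimes\C$, with flat connection
\[
d\xi(Y)=\nabla_Y\xi+iY\times\xi .
\]
Real parts are infinitesimal rotations, and imaginary parts are infinitesimal translations. We write $\la\cdot,\cdot\ra$ for the complex bilinear extension of the metric, which is parallel, and $|\cdot|$ for the Hermitian norm. The tangent space $T_M\QF$ consists of the cohomology classes of $\g$-valued $1$-forms that vanish near the particles. By irreducibility, $\g$ has no non-zero parallel section.

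\begin{lemma}\label{lm:interior}
Let $M_0$ be non-Fuchsian. There are a neighbourhood $U$ of $M_0$ and a constant $C$ with the following properties for every $M\in U$.
\begin{enumerate}
\item There is a compact set $Z$ in the interior of $C(M)$ such that $|\tau|\leq C\|\alpha\|_{L^2(Z)}$ whenever a closed form $\alpha$ represents $\tau\in T_M\QF$.
\item Every $\tau$ has a smooth representative that vanishes near the particles and is bounded by $C|\tau|$ on $C(M)$.
\item There is a smooth function $\chi$, equal to $0$ near $\partial_+C(M)$ and to $1$ near $\partial_-C(M)$, with $|\chi|+|d\chi|\leq C$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $M_0$, take for $Z$ a thickened subsurface of the interior of the core that avoids the particles and carries $\pi_1(S\setminus P)$. By Poincar\'e duality, $\tau$ is recovered by integrating $\alpha$ against finitely many smooth forms supported in $Z$. This gives (1), and (2) and (3) are clear. The metric, the flat bundle and the two pleated surfaces vary continuously with $M$, so these choices can be made with uniform constants near $M_0$.
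\end{proof}

\section{Deformations of $K$-surfaces}\label{sec:K}

Fix one end and $K\in(-1,0)$, and write $\Sigma=\Sigma_K$. We prove two statements.

\begin{prop}\label{prop:rep}
The map $h_K:\QF\to\T$ is smooth. Every $\tau\in T_M\QF$ is represented on $\Sigma$ by a bounded closed form $R+iT$, where $R$ and $T$ take values in $T\Sigma$ and $T$ is the traceless representative of $dh_K(\tau)$.
\end{prop}

\begin{prop}\label{prop:pair}
Let the twists $e_{c_1},\dots,e_{c_{2N}}$ form a frame over a compact set $\mathcal K\subset\T$, and let $K\leq K_0<0$. There are smooth functions $p_1,\dots,p_{2N}$ on $\QF$ such that, if $h_K(M)\in\mathcal K$ and $dh_K(\tau)=\sum v_je_{c_j}$, then
\[
|p_j(M)|\leq C\int_\Sigma\tr B,\qquad
\Big|\int_\Sigma\la T\wedge R\ra-\sum_jv_j\,dp_j(\tau)\Big|\leq C|v|^2\int_\Sigma\tr B .
\]
The constant $C$ depends only on $\mathcal K$, $K_0$ and the curves.
\end{prop}

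\subsection{The equidistant surface of constant mean curvature}
Write $K=-1/\cosh^2(s/2)$ with $s>0$. The de Sitter surface dual to $\Sigma$ has curvature $-1/\sinh^2(s/2)$. By \cite[Lemma 5.5]{CT}, the surface at distance $s/2$ in its future has constant mean curvature $-\coth s$.

Write the metric of the latter surface as $\sinh^2(s)\,g$, and let $X$ be its conformal class. By \cite[Propositions 1.4 and 2.7]{CT}, the traceless part of its shape operator is $-b_q/\sinh s$, where $b_q=g^{-1}\re q$ and $q$ is a quadratic differential on $X$ with at most simple poles at $P$. Its Gauss equation reads
\begin{equation}\label{eq:gauss}
K_g=-1+|q|_g^2 .
\end{equation}

Let $E$ be an orthonormal coframe of $g$, viewed as a form with values in a Euclidean plane bundle, and let $F=E\circ b_q$. In a conformal coordinate with $g=H|dz|^2$, we have $E=\sqrt H\,dz$ and $F=\bar q\,d\bar z/\sqrt H$. Following the normal flow backwards, we find that $\Sigma$ has coframe $e$ and shape operator $B$ given by
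\begin{equation}\label{eq:coframe}
e=\cosh(s/2)(E+F),\qquad Be=\sinh(s/2)(E-F),
\end{equation}
and that it has the same connection $D$ as $g$. Along $\Sigma$, the flat connection of $\g$ is $D+(JBe+ie)\times{}$. Its variation is the closed form
\begin{equation}\label{eq:dA}
\delta A=\delta\omega\,n+\delta(JBe)+i\,\delta e .
\end{equation}
Let $\mathcal Q$ be the manifold of pairs $(X,q)$, which has real dimension $4N$.

\begin{lemma}\label{lm:smooth}
Near the given point of $\mathcal Q$, equation \eqref{eq:gauss} has a solution that depends smoothly on $(X,q)$. The forms $\delta A$ are bounded, and $|DB|=O(1/r)$.
\end{lemma}
\begin{proof}
Represent a neighbourhood in $\mathcal Q$ by a smooth family of pairs whose complex structure is constant near $P$. Put $\beta=\theta_p/2\pi-1\in(-1,-1/2)$. Write $g=\exp(w)g_0$, where the reference metrics $g_0$ equal $|z|^{2\beta}|dz|^2$ near $p$. Then \eqref{eq:gauss} becomes
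\[
\tfrac12\Delta_{g_0}w=\exp(w)-|q|^2_{g_0}\exp(-w)+K_{g_0}.
\]
Since $\beta<-1/2$, the function $|q|_{g_0}$ is bounded. After multiplication by the area density of $g_0$, the right-hand side is therefore $O(|z|^{2\beta})$. It lies in $L^\nu$ of a smooth background metric for some $\nu>1$.

The linearized operator is a Laplacian plus a positive $L^\nu$ potential, so it is an isomorphism from $W^{2,\nu}\subset C^0$ to $L^\nu$. The implicit function theorem gives smooth dependence in $W^{2,\nu}$, and hence in $C^\infty_{\rm loc}(S\setminus P)$.

Near $p$, both $\partial\bar\partial w$ and $\partial\bar\partial\,\delta w$ are $O(|z|^{2\beta})$. By the Cauchy--Pompeiu formula, $\partial w$ and $\partial\,\delta w$ are $O(|z|^{1+2\beta})$, so $dw$ and $d\,\delta w$ are bounded for $g$. Thus $\delta\omega=\pm\frac12*d\,\delta w$ is bounded. So are $\delta E$ and $\delta F$, and $|Db_q|=O(1/r)$. The claims now follow from \eqref{eq:coframe}.
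\end{proof}

\begin{lemma}\label{lm:local}
The holonomy of the surface \eqref{eq:coframe} defines a local diffeomorphism from $\mathcal Q$ to $\X$.
\end{lemma}
\begin{proof}
The dimensions agree. If the holonomy does not vary in the direction $\delta'$, then $\delta'A$ is exact, and by Stokes' formula $\delta'$ lies in the kernel of the antisymmetric form
\[
\im\int\la\delta A\wedge\delta'A\ra=\sinh s\int\big(\la\delta F\wedge J\delta'E\ra-\la\delta E\wedge J\delta'F\ra\big).
\]
Suppose that $\delta$ fixes $X$ and that $\delta'$ changes $X$ by a Beltrami differential $\mu$. The terms containing $\delta H$ cancel, and the right-hand side equals $2\sinh s\,\re\int\delta q\,\mu\,dx\,dy$. This is the non-degenerate pairing between $T^*_X\T$ and $T_X\T$. Hence an element of the kernel fixes $X$. Exchanging the roles of $\delta$ and $\delta'$ shows that it also fixes $q$.
\end{proof}

\subsection{Proofs of the two propositions}
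\begin{proof}[Proof of Proposition \ref{prop:rep}]
Let $M'$ be close to $M$. By Lemma \ref{lm:local}, its holonomy is that of a nearby pair $(X',q')$, which depends smoothly on $M'$. By the Ehresmann--Thurston principle the corresponding surface embeds in $M'$, and by uniqueness it is the $K$-surface of $M'$. Thus $h_K$ is smooth, and $\tau$ is represented by the bounded form \eqref{eq:dA}.

The forms $(\delta\omega,\delta e)$ and $(0,T)$ both represent $dh_K(\tau)$, so
\[
(\delta\omega,\delta e)-(0,T)=d_0(\rho,W),
\]
where $\rho$ and $DW$ are bounded and $W=O(r)$. Using $\det B=K+1$, we compute
\[
d\big(\rho n+JBW+iW\big)=\big(d\rho+K\la J\cdot,W\ra\big)n+\big(D(JBW)+\rho B\big)+i\,(DW-\rho J).
\]
This form is bounded, because $|DB|=O(1/r)$. Subtracting it from $\delta A$ leaves a form $R+iT$ as required.
\end{proof}

The form subtracted in this proof is the effect of an infinitesimal reparametrization of $\Sigma$ and rotation of the frame. So $T$ and $R$ are still the variations of $e$ and $JBe$.

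\begin{proof}[Proof of Proposition \ref{prop:pair}]
Since $B$ is symmetric and Codazzi, the $\kk$-valued form $b=(0,JBe)$ is closed. Moreover $|b|\leq\tr B$. Define
\[
p_j=\int_\Sigma\la\eta_{c_j}\wedge b\ra .
\]
This does not depend on the choice of $\chi_{c_j}$, and it satisfies the first inequality. Below, all constants depend only on the intrinsic geometry of $\Sigma$, which varies in a compact set. In particular $|T|\leq C|v|$.

The variation $\delta X_{c_j}$ is orthogonal to $X_{c_j}$, and $|d_0\,\delta X_{c_j}|\leq C|T|$. The holonomy of $c_j$ has no fixed vector in $X_{c_j}^\perp$, so $|\delta X_{c_j}|\leq C|v|$ on the collar. With $\delta b=(0,R)$, we get
\[
\sum_jv_j\,dp_j(\tau)=\int_\Sigma\Big\la\sum_jv_j\eta_{c_j}\wedge\delta b\Big\ra+O\Big(|v|^2\int_\Sigma\tr B\Big).
\]
Now $\sum v_j\eta_{c_j}=(0,T)+d_0\zeta$ with $|\zeta|\leq C|v|$. Differentiating $d_0b=0$ gives $|d_0\,\delta b|\leq C|T|\,|b|$. By Stokes' formula, $\int\la d_0\zeta\wedge\delta b\ra=O(|v|^2\int\tr B)$. The remaining term is $\int\la T\wedge R\ra$.
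\end{proof}

\section{An interior estimate}\label{sec:est}

Let $\Omega\subset M$ be a compact domain isotopic to $S\times[-1,1]$. We assume that $\partial\Omega$ is orthogonal to the particles, is smooth away from them, has constant curvature near them, and has bounded shape operator. A section $\xi\in H^1(\Omega,\g)$ is \emph{admissible} if its boundary value has the form
\[
\xi=v+iun,\qquad v\in T\partial\Omega,\quad u\in\R .
\]
For such a section we put
\[
\mathcal P(\xi)=\int_{\partial\Omega}\big(u^2\tr B+\la Bv,v\ra\big).
\]
We also assume that
\begin{equation}\label{eq:coercive}
\|d\xi\|^2+\mathcal P(\xi)\geq c\,\|\xi\|^2_{H^1}
\end{equation}
for some $c>0$ and all admissible $\xi$. Unmarked norms are those of $L^2(\Omega)$. When $B\geq0$, inequality \eqref{eq:coercive} follows from Rellich's theorem, since $\g$ has no parallel section. The section is devoted to the following estimate.

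\begin{prop}\label{prop:est}
Let $\alpha_0$ be a bounded $\g$-valued $1$-form on $\Omega$, smooth away from the particles, closed near $\partial\Omega$, and with $d\alpha_0\in L^2$. Write its restriction to $\partial\Omega$ as $R_0+iT_0$, and split $T_0=T^\top+T^\perp n$ into tangent and normal parts. Suppose that $T^\top$ is symmetric and that
\[
\mathcal E=|d^DT^\top|+|\tr T^\top|+|B|\,|T^\perp|
\]
is bounded. Then there is an admissible section $\xi$, smooth away from the particles, such that $\alpha=\alpha_0+d\xi$ satisfies
\[
\tfrac12\|\alpha\|^2+\mathcal P(\xi)\leq2\|d\alpha_0\|^2+\int_{\partial\Omega}\la T_0\wedge R_0\ra+2\int_{\partial\Omega}\mathcal E\,|\xi| .
\]
\end{prop}

\subsection{The boundary value problem}
By \eqref{eq:coercive}, the functional
\[
\tfrac12\|\alpha_0+d\xi\|^2+\tfrac12\mathcal P(\xi)+\int_{\partial\Omega}\big(u\tr T^\top-\la R_0(v),n\ra\big)
\]
has a minimizer $\xi$ among admissible sections. It solves a Laplace-type system, with Dirichlet and Robin conditions on complementary subbundles. It is therefore smooth up to the boundary away from the particles.

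Write $\alpha=\alpha^R+i\alpha^T$ with real $\alpha^R,\alpha^T$. The Euler--Lagrange equations are $d^*\alpha=0$ and, for $Y$ tangent to $\partial\Omega$,
\begin{equation}\label{eq:EL}
\la\alpha^T(n),n\ra=-u\tr B-\tr T^\top,\qquad
\la\alpha^R(n),Y\ra=\la R_0(Y),n\ra-\la Bv,Y\ra .
\end{equation}
The restriction of $d\xi$ to $\partial\Omega$ is $R_\xi+iT_\xi$, where
\begin{equation}\label{eq:dxi}
R_\xi=Dv+uJ-\la Bv,\cdot\ra\,n,\qquad
T_\xi=uB+\big(du+\la J\cdot,v\ra\big)\,n .
\end{equation}

In an oriented orthonormal frame $(e_j)$ set
\[
\alpha_{jk}=\la\alpha(e_j),e_k\ra,\qquad t=\alpha_{jj},\qquad a_l=\varepsilon_{ljk}\alpha_{jk},
\]
with summation over repeated indices. Equations \eqref{eq:EL} and \eqref{eq:dxi}, together with the symmetry of $T^\top+uB$, say that
\begin{equation}\label{eq:bc}
\im t=0,\qquad\la\im a,n\ra=0,\qquad\re a\ \text{is normal}\qquad\text{on }\partial\Omega .
\end{equation}

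\subsection{Behaviour at the particles}
Let $r$ now denote the distance to the particles. The next lemma is where the bound on the cone angles enters the estimate.

\begin{lemma}\label{lm:tube}
As $\epsilon\to0$, we have $\int_{\{r<\epsilon\}}|\alpha|^2=o(\epsilon)$.
\end{lemma}
\begin{proof}
We use Campanato's comparison method. The model is the product of a Euclidean cone of angle $\theta$ with $\R$. Its complexified tangent bundle is a sum of flat unitary line bundles with holonomies $1$ and $\exp(\pm i\theta)$. By separation of variables, a harmonic section of finite energy on a ball centred on the axis is a sum of homogeneous ones, whose gradients are orthogonal on every concentric ball. The degrees are
\[
|2\pi k/\theta+j|+l,\qquad k\in\mathbb Z,\quad j\in\{0,\pm1\},\quad l=0,1,2,\dots
\]
Since $\theta<\pi$, each degree is $0$ or at least $1$. So shrinking the ball by a factor $\kappa$ multiplies the energy by at most $\kappa^3$. By reflection, the same holds on a half-ball with Dirichlet conditions on some parallel components and Neumann conditions on the others.

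Let $\mathbb B_\varrho$ be a small ball of radius $\varrho$ centred on a particle, or a half-ball centred at one of its endpoints. It is $(1+O(\varrho))$-bi-Lipschitz to the model, and $d$ differs from the model connection by a bounded form. At an endpoint we use normal coordinates from $\partial\Omega$. The two assertions then require only that $B$ be bounded, and the admissible subbundle is parallel for the model connection.

Put $I(\varrho)=\int_{\mathbb B_\varrho}|\nabla\xi|^2$. Let $\xi'$ be the admissible harmonic section of the model that agrees with $\xi$ on the spherical part of $\partial\mathbb B_\varrho$. Test the equations of $\xi$ and $\xi'$ with $\xi-\xi'$, and use the Poincar\'e and trace inequalities. Since $\alpha_0$ and $B$ are bounded, we obtain
\[
\int_{\mathbb B_\varrho}|\nabla(\xi-\xi')|^2\leq C\varrho^2I(\varrho)+C\int_{\mathbb B_\varrho}(1+|\xi|^2).
\]
As $\xi\in L^6$, the last integral is $o(\varrho^2)$, uniformly in the centre. Hence
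\[
I(\kappa\varrho)\leq C(\kappa^3+\varrho^2)\,I(\varrho)+o(\varrho^2).
\]
Fix $\kappa$ with $C\kappa^3\leq\kappa^2/4$ and iterate. Do so first at the endpoints, and then at the other points of the particles, starting from a radius comparable to the distance to $\partial\Omega$. This gives $I(\varrho)=o(\varrho^2)$ uniformly. Thus $\int_{\mathbb B_\varrho}|\alpha|^2=o(\varrho^2)$, and the tube $\{r<\epsilon\}$ is covered by $O(1/\epsilon)$ balls of radius $2\epsilon$.
\end{proof}

Multiply by a cut-off function that vanishes for $r<\epsilon$ and has gradient $O(1/\epsilon)$. Lemma \ref{lm:tube} then shows that the particles do not contribute to Stokes' formula on $\Omega$ for forms that are $O(|\alpha|^2)$. Likewise, since the trace of $\xi$ is in $L^4$, they do not contribute to Stokes' formula on $\partial\Omega$ for forms that are $O(1+|\xi|^2)$.

\subsection{The integral formulas}
\begin{proof}[Proof of Proposition \ref{prop:est}]
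Put $\sigma=*d\alpha=*d\alpha_0$. In components, this definition and the equation $d^*\alpha=0$ read
\begin{equation}\label{eq:system}
\varepsilon_{jlm}\nabla_l\alpha_{mk}+i\,(t\,\delta_{jk}-\alpha_{kj})=\sigma_{jk},\qquad
\nabla_j\alpha_{jk}=i\,a_k .
\end{equation}
Take the trace and the antisymmetric part of the first equation, and use the second. With $\sigma^\sharp_l=\varepsilon_{ljk}\sigma_{jk}$, we get
\[
\dive a+2it=\tr\sigma,\qquad\curl a-\nabla t+2ia=\sigma^\sharp .
\]
Multiply these by $\bar t$ and $\bar a$, add, and take imaginary parts:
\[
2(|t|^2+|a|^2)+\dive\big(\im(\bar ta)+\im a\times\re a\big)=\im\big(\bar t\tr\sigma+\la\bar a,\sigma^\sharp\ra\big).
\]
By \eqref{eq:bc}, the vector field on the left is tangent to $\partial\Omega$. Since $|\tr\sigma|^2+|\sigma^\sharp|^2\leq5|\sigma|^2$, integration gives
\begin{equation}\label{eq:ta}\|t\|^2+\|a\|^2\leq\tfrac54\|\sigma\|^2 .
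\end{equation}

Next, $\bar\alpha_{jk}\alpha_{kj}=|\alpha|^2-|a|^2$. The first equation of \eqref{eq:system} therefore yields
\[
*\,d\la\alpha^T\wedge\alpha^R\ra=\im\big(\bar\alpha_{jk}\,\varepsilon_{jlm}\nabla_l\alpha_{mk}\big)
=|\alpha|^2-|a|^2-|t|^2+\im(\bar\alpha_{jk}\sigma_{jk}).
\]
Integrating and using \eqref{eq:ta}, we find
\begin{equation}\label{eq:flux}
\tfrac12\|\alpha\|^2\leq2\|\sigma\|^2+\int_{\partial\Omega}\la(T_0+T_\xi)\wedge(R_0+R_\xi)\ra .
\end{equation}

It remains to expand the boundary term. Write $\equiv$ for equality modulo differentials of $1$-forms that are $O(1+|\xi|^2)$. By \eqref{eq:dxi} and the Codazzi equation for $B$,
\[
\la T_\xi\wedge R_\xi\ra=-d\big(u\la Bv,\cdot\ra\big)-\big(u^2\tr B+\la Bv,v\ra\big)\,dA ,
\]
and this integrates to $-\mathcal P(\xi)$. Since $\alpha_0$ is closed on $\partial\Omega$, we have $\la\alpha_0\wedge d\xi\ra\equiv0$. The imaginary part of this relation is $\la T_\xi\wedge R_0\ra\equiv\la T_0\wedge R_\xi\ra$. Finally,
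\[
\la T_0\wedge R_\xi\ra\equiv\la d^DT^\top,v\ra-u\tr T^\top\,dA-T^\perp\wedge\la Bv,\cdot\ra ,
\]
and the right-hand side is bounded by $\mathcal E|\xi|$. Substituting in \eqref{eq:flux} completes the proof.
\end{proof}

\section{The induced metrics}\label{sec:metric}

Here we prove Theorem \ref{thm:K}, beginning with $K_\pm>-1$. Let $\Omega_{\mathbf K}$ be the convex domain bounded by the two $K$-surfaces. It contains the convex core.

\begin{lemma}\label{lm:Kest}
Every $\tau\in T_M\QF$ is represented on $\Omega_{\mathbf K}$ by a closed form $\alpha$ with
\[
\tfrac12\|\alpha\|^2\leq\int_{\partial\Omega_{\mathbf K}}\la T\wedge R\ra ,
\]
where $R+iT$ is given on each boundary component by Proposition \ref{prop:rep}.
\end{lemma}
\begin{proof}
Take a smooth representative of $\tau$ that vanishes near the particles. On the boundary it differs from $R+iT$ by the differential of a bounded section with bounded derivative. Extend this section by parallel transport along the normals, and cut it off. This produces a bounded closed form $\alpha_0$ that represents $\tau$ and has boundary value $R+iT$.

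The operator $T$ is tangent, symmetric, traceless and Codazzi, so $\mathcal E=0$. Also $\mathcal P\geq0$ by convexity. Proposition \ref{prop:est} now gives the claim.
\end{proof}

\begin{prop}\label{prop:diffeo}
If $K_\pm>-1$, then $\Phi_{\mathbf K}$ is a diffeomorphism.
\end{prop}
\begin{proof}
If $d\Phi_{\mathbf K}(\tau)=0$, then $T=0$ on both boundary components. Lemma \ref{lm:Kest} gives $\alpha=0$, so $\tau=0$. Thus $\Phi_{\mathbf K}$ is a local diffeomorphism. It is proper by Lemma \ref{lm:comp}(1). Since $\QF$ is connected and $\T\times\T$ is simply connected, it is a diffeomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:K}]
The map $\Phi_{\mathbf K}$ is continuous and proper, between connected manifolds of the same dimension. By invariance of domain, it is enough to show that it is injective.

Suppose that $M_0\neq M_1$ have the same image $y$. A Fuchsian manifold is determined by any one of the metrics $h^\pm_K$, so we may assume that $M_0$ is not Fuchsian. Let $U$ be a neighbourhood of $M_0$ given by Lemma \ref{lm:interior}, chosen so that $M_1\notin U$. On a compact neighbourhood $\mathcal K$ of $y$ in $\T\times\T$, choose a frame of $4N$ twist fields $e_{c_j}$, with $2N$ on each factor.

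Let $\mathbf K'\to\mathbf K$, with $K'_\pm>-1$ and with $K'_\pm=K_\pm$ whenever $K_\pm>-1$. By Lemma \ref{lm:comp}(2), both $\Phi_{\mathbf K'}(M_0)$ and $\Phi_{\mathbf K'}(M_1)$ tend to $y$. By the inverse function theorem, they are the endpoints of an integral curve $y_t\in\mathcal K$, $0\leq t\leq1$, of a vector field $\sum v_je_{c_j}$ with constant coefficients. Moreover $v\to0$ as $\mathbf K'\to\mathbf K$.

By Proposition \ref{prop:diffeo}, $M_t=\Phi_{\mathbf K'}^{-1}(y_t)$ is a smooth path from $M_0$ to $M_1$. By Lemma \ref{lm:comp}, it stays in a fixed compact set, and the integrals of $\tr B$ over its $K'_\pm$-surfaces are uniformly bounded.

Let $\alpha_t$ be the representative of $\dot M_t$ given by Lemma \ref{lm:Kest}. Proposition \ref{prop:pair}, applied to both ends, gives
\[
\tfrac12\|\alpha_t\|^2\leq\frac{d}{dt}\sum_jv_j\,p_j(M_t)+C|v|^2,\qquad|p_j(M_t)|\leq C,
\]
with $C$ independent of $\mathbf K'$ and $t$. Integrate in $t$, and apply Lemma \ref{lm:interior}(1) at the times when $M_t\in U$. We obtain
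\[
\int_{\{t\,:\,M_t\in U\}}|\dot M_t|^2\,dt\leq C\big(|v|+|v|^2\big)\longrightarrow0 .
\]
But the path starts at $M_0$ and leaves $U$, so the left-hand side is at least $\mathrm{dist}(M_0,\partial U)^2>0$. This is a contradiction.
\end{proof}

Theorem \ref{thm:metric} is the case $\mathbf K=(-1,-1)$.

\section{The bending laminations}\label{sec:bend}

We call $M$ \emph{rational} if $\lambda_+$ and $\lambda_-$ are both non-zero weighted multicurves. In view of Theorem \ref{thm:LS}(4), Theorem \ref{thm:bending} will follow from the next statement.

\begin{prop}\label{prop:open}
The map $(\lambda_+,\lambda_-):\QF\to\ML\times\ML$ is open on the set of non-Fuchsian manifolds.
\end{prop}

\subsection{Bending along a fixed lamination}
Let $Q_\pm(m,\lambda)\in\X$ be the holonomy obtained by bending $m$ along $\lambda$ in the two possible directions. Thus $M$ has holonomy $Q_+(m_+,\lambda_+)=Q_-(m_-,\lambda_-)$.

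Suppose first that $\lambda$ is a weighted multicurve. A vector in $T_m\T$ has a smooth $\kk$-valued representative $\eta$ that vanishes near $P$ and is a constant multiple of $X_\gamma\,dx$ near each component $\gamma$ of $\lambda$. Here $x$ is the Fermi coordinate along $\gamma$. On each face of the bent surface, $\kk$ embeds in $\g$ by
\[
(\rho,W)\mapsto\rho n+iW .
\]
The two embeddings along $\gamma$ differ by a rotation that fixes $X_\gamma$. So $\eta$ defines a closed $\g$-valued form on the bent surface, and this form represents the derivative of $Q_\pm(\cdot,\lambda)$.

\begin{lemma}\label{lm:C1}
For every $\lambda\in\ML$, the map $Q_\pm(\cdot,\lambda)$ is a $C^1$ immersion. Its derivative is continuous in $(m,\lambda)$.
\end{lemma}
\begin{proof}
We apply the bending cocycle of \cite{EM}, adapted to cone surfaces in \cite{BS}, to $1$-jets. Represent a small ball in $\T$ by a smooth family of metrics $m_z$ that is constant near $P$. Choose the base point in a disc that no simple geodesic enters, and fix a based loop. In the universal cover of $S\setminus P$, the lifts of complete simple geodesics that separate the endpoints of the lifted loop form a compact set $\mathcal G$.

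The Jacobi operator $f\mapsto f-f''$ is invertible on bounded functions on $\R$, and its Green function decays exponentially. By the implicit function theorem, each $l\in\mathcal G$ is shadowed by a geodesic of $m_z$. The generator $X_l(z)$ of translations along its developed image is $C^1$ in $z$, and $X_l$ and $\partial_zX_l$ are continuous in $(l,z)$.

Let $\mu$ be the $\lambda$-mass of $\mathcal G$. For $0\leq x\leq\mu$, let $l(x)$ be the leaf at which the accumulated mass passes $x$. The bent holonomy of the loop is the product of $Y(\mu)$ and the unbent holonomy, where
\[
Y'(x)=\pm i\,Y(x)X_{l(x)}(z),\qquad Y(0)=\mathrm{Id}.
\]
If $\lambda_k\to\lambda$, then $\mu_k\to\mu$, and $l_k(x)\to l(x)$ at every continuity point of the monotone map $l$. By dominated convergence, $Y(\mu)$ and $\partial_zY(\mu)$ are continuous in $(z,\lambda)$.

For a multicurve, the integral $\int\la\eta\wedge\eta'\ra$ is, up to a universal sign, the same before and after bending. So $Q_\pm(\cdot,\lambda)$ pulls the Goldman form of $\X$ back to a fixed non-zero multiple of that of $\T$. By continuity this holds for every $\lambda$, and the map is an immersion.
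\end{proof}

Let $L_\pm(M)\subset T_M\QF$ be the image of the derivative of $Q_\pm(\cdot,\lambda_\pm)$ at $m_\pm$. These real subspaces have half the real dimension of $T_M\QF$, and they depend continuously on $M$.

\subsection{Uniform transversality}
\begin{prop}\label{prop:transv}
Let $M_0$ be non-Fuchsian. There are a neighbourhood $U$ of $M_0$ and a constant $C$ such that
\[
|\tau_+|\leq C\,|\tau_+-\tau_-|
\]
for every rational $M\in U$ and all $\tau_\pm\in L_\pm(M)$.
\end{prop}
\begin{proof}
Take a relatively compact $U$ as in Lemma \ref{lm:interior}, and fix $M$ and $\tau_\pm$. The constants in the symbols $O(\cdot)$ below may depend on $M$ and $\tau_\pm$, but $C$ does not.

\emph{A form on the core.} Let $\eta_\pm$ represent $\tau_\pm$ on $\partial_\pm C(M)$ as above. On the faces, $i\eta_\pm$ has tangent real part and normal imaginary part. Near a bending curve $\gamma$, it is a constant multiple of $Y_\gamma\,dx$, where $Y_\gamma$ is the parallel section that generates rotation about $\gamma$. The same formula defines a closed form on a tube around $\gamma$.

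By Lemma \ref{lm:interior}, the class $i(\tau_--\tau_+)$ has a representative $\zeta$ with $|\zeta|\leq C|\tau_+-\tau_-|$. By adding an exact form to any representative of $i\tau_+$, we obtain a bounded closed form $\alpha'$ in that class such that
\[
\alpha_1=\alpha'+\chi\zeta
\]
restricts to $i\eta_\pm$ on $\partial_\pm C(M)$ and is given by the above formula on thin tubes around the bending curves. Then
\[
\|d\alpha_1\|=\|d\chi\wedge\zeta\|\leq C|\tau_+-\tau_-| .
\]

\emph{Rounding the edges.} In a disc orthogonal to $\gamma$, replace the corner of $C(M)$ by a smooth convex arc of size $\epsilon$, obtained by rescaling a fixed profile. Translate this arc along $\gamma$. Doing so for every bending curve gives uniformly Lipschitz domains $\Omega_\epsilon\subset C(M)$. Their boundaries consist of parts of faces and of strips of area $O(\epsilon)$.

On a strip, the principal curvature across the strip is non-negative and $O(1/\epsilon)$, and the other one is $O(\epsilon)$. Hence
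\[
\mathcal P(\xi)\geq-O(\epsilon)\,\|\xi\|^2_{L^2(\partial\Omega_\epsilon)} .
\]
The trace and Poincar\'e inequalities give $\|\xi\|_{L^2(\partial\Omega_\epsilon)}+\|\xi\|_{H^1}=O(\|d\xi\|)$, uniformly in $\epsilon$. So \eqref{eq:coercive} holds for small $\epsilon$.

On a strip, the imaginary part of $Y_\gamma$ is $O(\epsilon)$. Therefore the tangent part of $\im\alpha_1$ is $O(\epsilon)$, with derivative $O(1)$, and it vanishes outside the strips. Write its antisymmetric part as $fJ$. Then $f=O(\epsilon)$ and $df=O(1)$. Extend $fn$ to a section with bounded derivative, supported near the strips, and put $\alpha_0=\alpha_1+d(fn)$. On the boundary,
\[
d(fn)=fB+df\,n-ifJ ,
\]
so $\alpha_0$ has symmetric $T^\top$.

On the faces, $B=0$, $T^\top=0$ and $R_0$ is tangent. So $\mathcal E=0$ and $\la T_0\wedge R_0\ra=0$ there. On the strips, $T_0=O(\epsilon)$, $R_0=O(1)$ and $\mathcal E=O(1)$. Consequently
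\[
\int_{\partial\Omega_\epsilon}\la T_0\wedge R_0\ra=O(\epsilon^2),\qquad
\|\mathcal E\|_{L^2(\partial\Omega_\epsilon)}=O(\sqrt\epsilon).
\]

\emph{The estimate.} Apply Proposition \ref{prop:est} on $\Omega_\epsilon$. Since $\|d\xi\|\leq\|\alpha\|+O(1)$, we get
\[
\tfrac12\|\alpha\|^2\leq2\|d\alpha_1\|^2+O(\sqrt\epsilon)\,\big(1+\|\alpha\|^2\big).
\]
Thus $\limsup_{\epsilon\to0}\|\alpha\|\leq C|\tau_+-\tau_-|$. The form $\alpha-\chi\zeta$ is closed and represents $i\tau_+$, and $Z\subset\Omega_\epsilon$ for small $\epsilon$. Lemma \ref{lm:interior}(1) now gives the claim.
\end{proof}

\subsection{Openness and uniqueness}
\begin{proof}[Proof of Proposition \ref{prop:open}]
We first show that if $L_+(M)\cap L_-(M)=0$, then $(\lambda_+,\lambda_-)$ maps every neighbourhood of $M$ onto a neighbourhood of its value at $M$.

The maps $(m_+,\lambda_+)$ and $(m_-,\lambda_-)$ from $\QF$ to $\T\times\ML$ are continuous. They are locally injective, because each determines the holonomy. By invariance of domain, they are local homeomorphisms.

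By Lemma \ref{lm:C1}, the transverse intersection of the immersions $Q_\pm(\cdot,\lambda_\pm)$ persists under perturbation. So, for $\lambda'_\pm$ close to $\lambda_\pm$, there are $m'_\pm$ close to $m_\pm$ with
\[
Q_+(m'_+,\lambda'_+)=Q_-(m'_-,\lambda'_-).
\]
The pairs $(m'_+,\lambda'_+)$ and $(m'_-,\lambda'_-)$ are the upper and lower data of two manifolds close to $M$. These have the same holonomy, so they coincide. This proves the assertion.

Let $\QF^*$ be the set of non-Fuchsian manifolds. It is connected, being the complement of the diagonal in $\R^{2N}\times\R^{2N}$. Let $G$ be the closure in $\QF^*$ of the set of rational manifolds. It is non-empty by Theorem \ref{thm:LS}(4).

By Proposition \ref{prop:transv} and the continuity of $L_\pm$, we have $L_+\cap L_-=0$ at every point of $G$, and hence on an open set containing $G$. On that open set the map $(\lambda_+,\lambda_-)$ is open. Since multicurves are dense in $\ML$, rational manifolds are dense in that set. Therefore $G$ is open, so $G=\QF^*$, and the proposition follows.
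\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bending}]
Existence is part of Theorem \ref{thm:LS}(4). Suppose that two distinct manifolds realize $(\lambda_+,\lambda_-)$. They are not Fuchsian, so they have disjoint neighbourhoods in $\QF^*$. By Proposition \ref{prop:open}, the images of both neighbourhoods contain a common neighbourhood of $(\lambda_+,\lambda_-)$. This contains a pair of weighted multicurves, which is then realized twice. That contradicts Theorem \ref{thm:LS}(4).
\end{proof}

\end{document}
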